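\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz-cd}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\VC}{V_{\C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Great circle fibrations of spheres without moving frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of McKay's theorem that a great circle fibration
with a hinge is carried to the Hopf fibration by an explicit
diffeomorphism, linear on fibers and algebraic in derivatives. The proof
works under a weaker hypothesis. We also find fibrations with no hinge,
answering a question of McKay.
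\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\begin{quote}
``To prove the conjecture, one must figure out how to capitalize on the
hypothesis of \emph{great} sphere fibres.''
Cahn, Gluck and Nuchi \cite{CGN}.
\end{quote}
The complex lines of \(\C^{n+1}\) cut the unit sphere into great circles,
the fibers of the Hopf fibration \(S^{2n+1}\to\CP^n\). There are many other
smooth fibrations by great circles, and work on the Blaschke conjecture
led to the conjecture, named after Yang, that they are all diffeomorphic
to this one. For \(S^3\) this is a theorem of Gluck and Warner \cite{GW}.
In higher dimensions, arguments were published by Sato \cite{Sato} (for
piecewise linear equivalence), Yang \cite{Yang} and McKay
\cite{McKay2004}, and gaps have been reported in all three; see
\cite{McKay,Survey}.

In the corrected version \cite[\S15]{McKay} of his paper, McKay proves the
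conjecture for \emph{nondegenerate} fibrations, those which admit a
\emph{hinge}: a suitable center of projection in \(\CP^{2n+1}\). Each hinge
gives an explicit diffeomorphism to the Hopf fibration. It is linear on
the fibers, varies smoothly with the hinge, and is a local differential
invariant, algebraic in the first two derivatives of the functions that
define the fibration. I know of no other proof of this theorem.

We will prove all of these statements, and obtain the same
diffeomorphism, with the chain rule, the Schwarz lemma and a covering
argument. The last step, projection from the hinge, is McKay's, and
develops an idea of Sato. The simplification is that the moving frame
calculation and the osculating complex structures, on which his
construction rests, are no longer needed. We use no result of
\cite{McKay}, and consult it only to compare definitions.

McKay left open whether degenerate fibrations exist. We will see that
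they do, on every odd dimensional sphere from \(S^3\) on, and that our form
of the theorem covers some of them. We do not prove Yang's conjecture for
arbitrary fibrations.

\section{Overview}

Each great circle spans a 2-plane in \(\R^{2n+2}\). McKay attaches to each
circle a complex structure on the whole of \(\R^{2n+2}\), through a chain
of four principal bundles and their structure equations. On the way he
integrates a Riccati equation, builds a fiber bundle of matrices over the
space of complex structures, and computes a winding number on a group of
linear fractional transformations. But his diffeomorphism only applies
that complex structure to vectors of the 2-plane, and a complex structure
on an oriented 2-plane is just one point \(\tau\) of the upper half plane.
We find that point directly.

Section~\ref{sec:Reznikov} gets \(n\) points of the upper half plane from
the chain rule, and section~\ref{sec:Balance} gets \(\tau\) from them as the
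fixed point of a contraction. Section~\ref{sec:Sato} defines hinges, and
section~\ref{sec:Map} proves the theorem, for any smooth choice of complex
structures on the 2-planes. The particular choice \(\tau\) serves only to
recover McKay's hypothesis and to make the map an invariant.
Section~\ref{sec:Degenerate}, which is not part of the proof, constructs
the degenerate fibrations.

\section{The Reznikov invariant}\label{sec:Reznikov}

Let \(V\) be a real vector space of dimension \(2n+2\), with \(n\ge1\), and let
\(S^{2n+1}=(V\setminus0)/\R^+\). A \emph{great circle fibration} is a smooth
fiber bundle \(S^{2n+1}\to X\) whose fibers are great circles. So \(X\) is a
compact connected \(2n\)-manifold, and we have a submersion
\[
\pi\colon V\setminus0\to X
\]
whose fiber over \(x\) is \(P_x\setminus0\) for a 2-plane \(P_x\subset V\).
Since \(\ker d\pi(v)=P_{\pi(v)}\), these planes form a smooth vector
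subbundle \(P\subset X\times V\), and \(v\mapsto(\pi(v),v)\) is a
diffeomorphism from \(V\setminus0\) to the complement of its zero section.
As \(V\setminus0\) is simply connected and the fibers of \(\pi\) are
connected, \(P\) is orientable. Fix an orientation.

Extend a vector \(v\in P_x\) to a local section \(e\) of \(P\), and set
\[
\alpha(v)=de(x)\bmod P_x\ \colon\ T_xX\to V/P_x.
\]
By the Leibniz rule, \(\alpha(v)\) is independent of the extension and
linear in \(v\).

\begin{lemma}\label{lem:t}
If \(v\in P_x\setminus0\), then \(\alpha(v)\) is the inverse of
\(d\pi(v)\colon V/P_x\to T_xX\). For any basis \(e_0,e_1\) of \(P_x\), the
endomorphism
\[
t=\alpha(e_1)\alpha(e_0)^{-1}
\]
of \(V/P_x\) has no real eigenvalue.
\end{lemma}
\begin{proof}
For the first claim, differentiate \(\pi\circ e=\mathrm{id}\). It follows
that \(t-\lambda=\alpha(e_1-\lambda e_0)\alpha(e_0)^{-1}\) is invertible for
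all real \(\lambda\).
\end{proof}

The invariant \(t\) is due to Reznikov \cite{Reznikov}, and the lemma is
well known; compare \cite[Theorem 4.1]{GWY}, \cite[\S8]{McKay} and
\cite{CGN}.

\section{Balancing the eigenvalues}\label{sec:Balance}

\subsection{A contraction of the upper half plane}
Write \(H\) for the open upper half plane. Call a smooth map
\emph{algebraic} if, locally, each component satisfies a nontrivial
polynomial equation whose coefficients are polynomials in the real
variables. This class is preserved by composition and by the inverse and
implicit function theorems \cite[\S\S2.9, 8.1]{BCR}.

\begin{lemma}\label{lem:tau}
Let \(t\) be a real \(2n\times2n\) matrix with no real eigenvalue, and let
\(\lambda_1,\dots,\lambda_n\) be its eigenvalues in \(H\), with multiplicity.
Exactly one \(\tau\in H\) satisfies
\begin{equation}\label{eq:balance}
\sum_{k=1}^n\frac{\lambda_k-\tau}{\lambda_k-\bar\tau}=0,
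\end{equation}
and \(\tau\) is a smooth algebraic function of \(t\).
\end{lemma}
\begin{proof}
Put \(p(\lambda)=\prod_k(\lambda-\lambda_k)\), and pick a closed disk
\(D\subset H\) containing every \(\lambda_k\). For any \(\tau\in H\), the map
\(\lambda\mapsto1/(\lambda-\bar\tau)\) takes \(D\) onto a disk. Disks are
convex, so there is a point \(L(\tau)\in D\) with
\[
\frac1{L(\tau)-\bar\tau}=\frac1n\sum_k\frac1{\lambda_k-\bar\tau},
\qquad\text{namely}\qquad
L(\tau)=\bar\tau-n\,\frac{p(\bar\tau)}{p'(\bar\tau)}.
\]
The \(k\)th term of \eqref{eq:balance} is
\(1-(\tau-\bar\tau)/(\lambda_k-\bar\tau)\), so \eqref{eq:balance} says
precisely that \(L(\tau)=\tau\).

Identify \(H\) with the unit disk so that \(D\) is centered at \(0\). Then \(L\)
is an antiholomorphic self-map of the unit disk followed by \(z\mapsto rz\),
for some \(0<r<1\). The first map does not increase hyperbolic lengths, by
the Schwarz--Pick lemma, and the second multiplies them by
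\(r(1-|z|^2)/(1-r^2|z|^2)\le r\). So \(L\) is a contraction of a complete
metric space and has a unique fixed point \(\tau\). There \(\|dL\|<1\), so the
implicit function theorem makes \(\tau\) smooth and algebraic in the
coefficients of \(p\).

Finally \(\det(\lambda-t)=p\bar p\), where \(\bar p\) has the conjugate
coefficients. The map \(p\mapsto p\bar p\), from monic complex polynomials
of degree \(n\) to monic real polynomials of degree \(2n\), has invertible
derivative at our \(p\). Indeed \(p\) and \(\bar p\) are coprime, so
\(q\bar p+p\bar q=0\) with \(\deg q<n\) forces \(q=0\). Hence \(p\) is smooth and
algebraic in \(t\).
\end{proof}

The point \(\tau\) is known as the conformal barycenter of the \(\lambda_k\)
\cite{DE,JK}, and \(L(\tau)\) is Laguerre's center of mass with respect to
\(\bar\tau\) \cite[Part V]{PS}. Okamura and Otobe \cite{OO} apply the
Schwarz lemma to the same rational map, for points on the real axis, in
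their study of the Cauchy distribution.

\subsection{Complex structures on the planes}
A \emph{twisted complex structure} on the fibration (compare
\cite[\S16]{McKay}) is a smooth family of complex structures \(j_x\) on the
planes \(P_x\). We record it as the smooth map
\[
J\colon V\setminus0\to V\setminus0,\qquad J(v)=j_{\pi(v)}v.
\]
Given an oriented basis \(e_0,e_1\) of \(P_x\), take \(t\) from
lemma~\ref{lem:t} and \(\tau\) from lemma~\ref{lem:tau}. Identify \(P_x\) with
\(\C\) by \(e_0\mapsto1\), \(e_1\mapsto\tau\). The resulting complex structure
has
\begin{equation}\label{eq:j}
j_xe_0=\frac{e_1-(\Re\tau)e_0}{\Im\tau}.
\end{equation}

\begin{lemma}\label{lem:J}
The \(j_x\) do not depend on the oriented bases, and form a twisted complex
structure \(J\), the \emph{balanced} one. Its construction commutes with
\(\GL(V)\). If the fibers of \(\pi\) near \(v\) are the level sets of a
submersion \(F\) to \(\R^{2n}\), then \(J(v)\) is an algebraic function of \(v\),
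\(dF(v)\) and \(d^2F(v)\).
\end{lemma}
\begin{proof}
Passing to another oriented basis \(ae_0+be_1\), \(ce_0+de_1\) changes \(t\) to
\(g(t)\), where \(g(\lambda)=(c+d\lambda)/(a+b\lambda)\) preserves \(H\). Since
\[
\frac{g(\lambda)-g(\tau)}{g(\lambda)-g(\bar\tau)}
=\frac{a+b\bar\tau}{a+b\tau}\cdot\frac{\lambda-\tau}{\lambda-\bar\tau},
\]
it changes \(\tau\) to \(g(\tau)\). So the identification \(P_x\to\C\) is
divided by \(a+b\tau\), and \(j_x\) is unchanged. Smooth local bases show
that \(j_x\) is smooth in \(x\). We have used only the linear structure of
\(V\), whence the equivariance.

Use \(F\) to give coordinates on \(X\) near \(x=\pi(v)\), so that
\(P_x=\ker dF(v)\). Take \(e_0=v\), and choose \(e_1\) locally as a rational
function of \(v\) and \(dF(v)\). By lemma~\ref{lem:t},
\(dF(v+re_1)\bigl(\alpha(v)+r\alpha(e_1)\bigr)=\mathrm{id}\) for small real
\(r\). Differentiating at \(r=0\),
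\[
t=-dF(v)^{-1}\,d^2F(v)(e_1,\cdot)\quad\text{on }V/P_x.
\]
Now apply lemma~\ref{lem:tau} and \eqref{eq:j}.
\end{proof}

The balanced \(j_x\) is the restriction to \(P_x\) of McKay's osculating
complex structure \(J_x\). To see this, let \(e_0,e_1\) be the first two
vectors of one of his adapted frames, so that \(J_xe_0=e_1\) by definition
\cite[\S11]{McKay}. His equation \(\omega^i_1=t^i_j\omega^j_0\) says that
\(\alpha(e_1)=t\alpha(e_0)\), so his \(t\) is ours. His frames are required
to satisfy \(\tr s=0\), where \(s\) is a complex matrix with eigenvalues
\(i(\lambda_k-i)/(\lambda_k+i)\) \cite[\S\S4.8, 4.10]{McKay}. This is
\eqref{eq:balance} with \(\tau=i\), so \(j_xe_0=e_1\) too.

\section{The Sato map}\label{sec:Sato}

Let \(J\) be any twisted complex structure, let \(\VC=V\otimes\C\), and put
\[
\sigma(v)=v-iJ(v)\in\VC.
\]
Since \(\sigma(J(v))=i\sigma(v)\), the map \(\sigma\) takes \((P_x,j_x)\)
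isomorphically onto a complex line \(\hat\sigma(x)\subset\VC\). The smooth
map
\[
\hat\sigma\colon X\to\CP(\VC)=\CP^{2n+1}
\]
is the \emph{Sato map} of \(J\). It is an embedding: following it by
\([z]\mapsto\operatorname{span}(\Re z,\Im z)\) gives \(x\mapsto P_x\), which
is injective, and is an immersion by lemma~\ref{lem:t}.

A \emph{weak hinge} for \(J\) is a complex subspace \(W\subset\VC\) of
dimension \(n+1\) such that \(\hat\sigma(X)\) misses \(\CP(W)\) and is
transverse to every linear \(\CP^{n+1}\) containing \(\CP(W)\).

When \(J\) is balanced, \(\hat\sigma\) is the map of \cite[\S14]{McKay}.
McKay's definition of a \emph{hinge} \cite[\S15]{McKay} consists of our
two conditions and two more: that the intersections be positive, and that
\(\CP(W)\) be nowhere parallel to the osculating Hopf fibrations. We need
neither of the extra conditions. In particular, every hinge is a weak
hinge for the balanced structure.

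\section{Mapping to projective space}\label{sec:Map}

\begin{theorem}\label{thm:main}
Let \(S^{2n+1}\to X\) be a great circle fibration with a twisted complex
structure \(J\). For each weak hinge \(W\), the map
\[
f\colon V\setminus0\to(\VC/W)\setminus0,\qquad f(v)=v-iJ(v)\bmod W,
\]
is a diffeomorphism taking each plane \(P_x\) linearly onto a complex line
of \(\VC/W\cong\C^{n+1}\). It induces diffeomorphisms
\[
\begin{tikzcd}
S^{2n+1}\arrow{r}\arrow{d}&S^{2n+1}\arrow{d}\\
X\arrow{r}{h}&\CP^n
\end{tikzcd}
\]
carrying the fibration to the Hopf fibration. The weak hinges form an open
set, and these maps depend smoothly on \(W\).

If \(J\) is balanced, then \(f\) is a local invariant of the oriented
fibration and of \(W\) under \(\GL(V)\), algebraic in the first and second
derivatives of the functions defining the fibration. In particular, all of
this holds for every hinge in the sense of McKay.
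\end{theorem}
\begin{proof}
Linear projection
\[
\rho\colon\CP(\VC)\setminus\CP(W)\to\CP(\VC/W)=\CP^n
\]
is a submersion. Its fibers are the linear \(\CP^{n+1}\) containing
\(\CP(W)\), with \(\CP(W)\) removed. So \(W\) is a weak hinge just when
\(h=\rho\circ\hat\sigma\) is defined on all of \(X\) and is a submersion, that
is, a local diffeomorphism. As \(X\) is compact, this is an open condition
on \(W\), and it makes \(h\) a covering map. Since \(X\) is connected and
\(\CP^n\) is simply connected, \(h\) is a diffeomorphism.

The line \(\hat\sigma(x)\) is not in \(W\), so \(f\) takes \(P_x\) isomorphically
onto the line \(h(x)\). Thus \(f\) is a smooth map from \(P\) to the
tautological line bundle of \(\CP^n\) which covers a diffeomorphism and is a
linear isomorphism on each fiber. It is therefore an isomorphism of vector
bundles. Remove the zero sections to get the first claim, and divide by
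\(\R^+\) to get the diagram.

To compare different weak hinges, fix a complex complement \(U\) of \(W\). For
every \(W'\) complementary to \(U\), projection along \(W'\) identifies
\(\VC/W'\) with \(U\). This projection is rational in \(W'\), and \(f\) is its
composition with the fixed map \(\sigma\), so \(f\) is smooth jointly in
\((W',v)\). Since \(f(v)\) is linear in \((v,J(v))\), the claims about balanced
\(J\) follow from lemma~\ref{lem:J}.
\end{proof}

By the chain rule, \(f\) remains algebraic in the derivatives in any local
coordinates.

We can write \(f\) without complexifying. For a linear complex structure \(K\)
on \(V\), let \(V_K=\{u-iKu: u\in V\}\). The \(V_K\) are exactly the
\((n+1)\)-dimensional subspaces \(W\) with \(W\cap\overline W=0\), and so are
dense in the Grassmannian. The real linear map \(u-iw\mapsto w-J_0u\)
identifies \(\VC/V_{J_0}\) with \(V\), and takes \(\sigma(v)\) to \(J(v)-J_0v\).
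So if \(W=V_{J_0}\), and we take the complement \(U=V_{J_2}\cong(V,J_2)\),
then
\[
f(v)=(J_2-J_0)^{-1}\bigl(J(v)-J_0v\bigr).
\]
For balanced \(J\) this is McKay's diffeomorphism. The following criterion
also appears, as a sufficient condition, in \cite[\S15]{McKay}.

\begin{corollary}\label{cor:det}
The subspace \(V_{J_0}\) is a weak hinge for \(J\) just when
\begin{equation}\label{eq:det}
\det\bigl(dJ(v)-J_0\bigr)\ne0\quad\text{for all }v\ne0.
\end{equation}
\end{corollary}
\begin{proof}
The condition says that \(f\) is a local diffeomorphism, so it is necessary.
If it holds, then \(f(v)=df(v)v\ne0\) by homogeneity, so \(h\) is defined.
Moreover \(h\circ\pi\) is \(f\) followed by the Hopf projection, so \(h\) is a
submersion.
\end{proof}

For the Hopf fibration of a linear complex structure \(K\) we have
\(\alpha(Kv)=K\alpha(v)\). In the basis \(v,Kv\), every \(\lambda_k\) is \(i\), so
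the balanced structure is \(K\), and \(J_0=-K\) satisfies \eqref{eq:det}. The
balanced structure involves only first derivatives of the planes \(P_x\).
So \eqref{eq:det} persists, and the theorem applies, for all fibrations
whose planes are \(C^2\) close to those of the Hopf fibration.

\section{Degenerate fibrations}\label{sec:Degenerate}

In this section \(J\) is balanced. Reversing the orientation replaces \(J\) by
\(-J\) and conjugates the weak hinges, so their existence does not depend on
the orientation.

Regard \(X\) as a submanifold of the Grassmannian of oriented 2-planes, and
write \(X_K\) for the base of the Hopf fibration of \(K\). Any \(C^1\) small
perturbation of \(X\) is again the base of a great circle fibration, because
the tautological map from its circle bundle to the sphere remains a
diffeomorphism. Such a perturbation can change \(dJ\) by a large amount.

\begin{lemma}\label{lem:bump}
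Suppose that \(X\) agrees with \(X_K\) near \(x\), and make \(V\) a complex vector
space using \(K\). Take \(v\in P_x\setminus0\) and a complex linear
\(\xi\colon V\to\C\) with \(\xi(v)=0\). After an arbitrarily \(C^1\) small
perturbation of \(X\), supported arbitrarily near \(x\),
\[
dJ(v)u=Ku+\xi(u)v\quad\text{for all }u\in V.
\]
\end{lemma}
\begin{proof}
Write \(V=\C\times\C^n\) with \(v=(1,0)\). The planes near \(P_x\) are
\(\{(\zeta,\zeta a+\bar\zeta b):\zeta\in\C\}\), with \(a,b\in\C^n\), and \(X_K\)
is given by \(b=0\). Replace it by
\[
b=\chi(a/\varepsilon)\,\frac{n}{2i(n+1)}\,\xi(a)\,a,
\]
where \(\chi\) is a bump function equal to \(1\) near \(0\). The \(C^1\) norm of
\(b\) is \(O(\varepsilon)\). Near \(a=0\), the derivative \(B=db\) is complex
linear, with \(B=O(|a|)\) and complex trace \(n\xi(a)/2i\). Use the basis
\(e_0=(1,a+b)\), \(e_1=(i,ia-ib)\), and identify each quotient of \(V\) by one
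of our planes with \(0\times\C^n\). Then
\[
t=i(1-B)(1+B)^{-1}=i-2iB+O(|a|^2).
\]
The \(\lambda_k\) are the eigenvalues of this complex matrix. They are
\(i+O(|a|)\), with mean \(i-\xi(a)+O(|a|^2)\). By lemma~\ref{lem:tau},
\(\tau=i+O(|a|)\). So the numerators in \eqref{eq:balance} are \(O(|a|)\) and
the denominators are \(2i+O(|a|)\), and therefore
\(\tau=i-\xi(a)+O(|a|^2)\). By \eqref{eq:j},
\[
J(1,a+b)=\bigl(i+\xi(a),\,ia\bigr)+O(|a|^2).
\]
This proves the formula for \(u\in0\times\C^n\). It holds for \(u\in P_x\)
because \(J=K\) on \(P_x\).
\end{proof}

\begin{proposition}\label{prop:degenerate}
For every \(n\ge1\) there are great circle fibrations of \(S^{2n+1}\),
arbitrarily \(C^1\) close to the Hopf fibration, whose balanced structure
has no weak hinge. In particular, they have no hinge.
\end{proposition}
\begin{proof}
Let \(K_1\) be the standard complex structure and \(K_2\ne K_1\) a nearby one.
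In a tubular neighborhood, \(X_{K_2}\) is a \(C^1\) small graph over
\(X_{K_1}\). Cut it off to get a base \(X\) with disjoint nonempty open
subsets \(O_1\subset X_{K_1}\) and \(O_2\subset X_{K_2}\). Fix disjoint
neighborhoods of \(-K_1\) and \(-K_2\). We will perturb \(X\) inside \(O_m\), for
\(m=1,2\), so that any complex structure \(J_0\) satisfying \eqref{eq:det}
lies in the chosen neighborhood of \(-K_m\). Then no \(V_{J_0}\) is a weak
hinge. This suffices, as the \(V_{J_0}\) are dense and the weak hinges form
an open set.

Drop the index \(m\), and make \(V\) complex using \(K\). If
\(M\colon V\to V\) is conjugate linear and \(Mv\in\C v\) on a nonempty open
set, then \(M=0\). Indeed the polynomial \(Mv\wedge v\) vanishes identically,
so \(Mu\wedge v=0\) for all \(u,v\) by polarization, and \(\dim_\C V\ge2\).
Hence we can choose finitely many vectors \(v_l\) over distinct points of
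\(O\), and complex linear forms \(\xi_l\) with \(\xi_l(v_l)=0\), so that
\[
\|M\|=\max_l|\xi_l(Mv_l)|
\]
is a norm on the conjugate linear maps: as long as its kernel is nonzero,
a further pair \((v_l,\xi_l)\) over an unused point lowers the dimension of
the kernel. Given \(R>0\), apply lemma~\ref{lem:bump} to each pair
\((v_l,R\xi_l)\), with disjoint supports, leaving an open part of \(O\)
untouched.

Suppose that \(J_0\) satisfies \eqref{eq:det}. Over the untouched part
\(dJ=K\), so \(N=(K-J_0)^{-1}\) exists. Since \(V\setminus0\) is connected, the
real determinant of \(N(dJ(v)-J_0)\) is positive for all \(v\ne0\). From
\(K(K-J_0)=-(K-J_0)J_0\) we get \(NK=-J_0N\), and so \(KN+NK=1\). In other
words, \(M=N+K/2\) is conjugate linear. At \(v_l\),
\[
N\bigl(dJ(v_l)-J_0\bigr)u=u+N\bigl(R\,\xi_l(u)v_l\bigr).
\]
By the identity \(\det(1+AB)=\det(1+BA)\), this map has the same real
determinant as the map
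\[
c\mapsto c+R\,\xi_l\bigl(N(cv_l)\bigr)=c+R\,\xi_l(Mv_l)\,\bar c
\]
of \(\C\), namely \(1-R^2|\xi_l(Mv_l)|^2\). Therefore \(\|M\|<1/R\). For large
\(R\), this puts \(J_0=K-(M-K/2)^{-1}\) as close as we like to \(-K\).
\end{proof}

\section{Further remarks}

The Euclidean metric gives another twisted complex structure: turn each
plane \(P_x\) through a right angle. (The image of its Sato map is a
component of the great quadric bundle of Song \cite{Song}.) This \(J\) is
invariant only under orthogonal transformations, but it involves no
derivatives of the planes. So \eqref{eq:det} holds for it, with
\(J_0=-K_1\), on a \(C^1\) neighborhood of the Hopf fibration. By
proposition~\ref{prop:degenerate}, theorem~\ref{thm:main} therefore
applies to strictly more fibrations than McKay's theorem does.

I do not know whether every great circle fibration has some twisted
complex structure with a weak hinge. Yang's conjecture would follow.

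\begin{thebibliography}{99}

\bibitem{BCR}
J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry},
Springer, 1998.

\bibitem{CGN}
P. Cahn, H. Gluck and H. Nuchi, \emph{Deformation and extension of
fibrations of spheres by great circles}, arXiv:1502.03428, 2015.

\bibitem{DE}
A. Douady and C. J. Earle, \emph{Conformally natural extension of
homeomorphisms of the circle}, Acta Math. \textbf{157} (1986), 23--48.

\bibitem{GW}
H. Gluck and F. W. Warner, \emph{Great circle fibrations of the
three-sphere}, Duke Math. J. \textbf{50} (1983), 107--132.

\bibitem{GWY}
H. Gluck, F. Warner and C. T. Yang, \emph{Division algebras, fibrations of
spheres by great spheres and the topological determination of space by the
gross behavior of its geodesics}, Duke Math. J. \textbf{50} (1983),
1041--1076.

\bibitem{JK}
V. Ja\'cimovi\'c and D. Kalaj, \emph{Conformal and holomorphic barycenters
in hyperbolic balls}, arXiv:2410.02257, 2024.

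\bibitem{McKay2004}
B. McKay, \emph{The Blaschke conjecture and great circle fibrations of
spheres}, Amer. J. Math. \textbf{126} (2004), 1155--1191.

\bibitem{McKay}
B. McKay, \emph{The Blaschke conjecture and great circle fibrations of
spheres}, arXiv:math/0112027, version containing the corrections of 2016.

\bibitem{Survey}
B. McKay, \emph{Summary of progress on the Blaschke conjecture},
arXiv:1309.1326, revised version.

\bibitem{OO}
K. Okamura and Y. Otobe, \emph{Characterizations of the maximum likelihood
estimator of the Cauchy distribution}, arXiv:2104.06130, 2021.

\bibitem{PS}
G. P\'olya and G. Szeg\H{o}, \emph{Problems and theorems in analysis II},
Springer, 1976.

\bibitem{Reznikov}
A. G. Reznikov, \emph{Blaschke manifolds of the projective plane type},
Funktsional. Anal. i Prilozhen. \textbf{19} (1985), no.~2, 88--89.

\bibitem{Sato}
H. Sato, \emph{On topological Blaschke conjecture. I. Cohomological complex
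projective spaces}, Geometry of geodesics and related topics (Tokyo, 1982),
North-Holland, 1984, 231--238.

\bibitem{Song}
K. Song, \emph{Blaschke conjecture and complex geometry},
arXiv:2609.23822, 2026.

\bibitem{Yang}
C. T. Yang, \emph{Smooth great circle fibrations and an application to the
topological Blaschke conjecture}, Trans. Amer. Math. Soc. \textbf{320}
(1990), 507--524.

\end{thebibliography}
\end{document}
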